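\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Well-posedness for the Boussinesq system\\
in critical spaces via a level-set inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, without maximal regularity, of Brandolese and Monniaux's
uniqueness theorem for the Boussinesq system in
$\C([0,T],L^3(\R^3))\times L^2(0,T;L^{3/2}(\R^3))$ and in their larger class
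with a small discontinuous part. An elementary inequality for the level sets of
the velocity places it in $L^5((0,T)\times\R^3)$. One contraction estimate then
gives both uniqueness and existence.
\end{abstract}

\section{Introduction}

This note concerns the initial value problem for the Boussinesq system
\begin{equation}\tag{B}\label{B}
\begin{aligned}
\partial_t u-\Delta u+\nabla\pi+\nabla\cdot(u\otimes u)&=\theta e_3,\\
\dv u&=0,\\
\partial_t\theta-\Delta\theta+\dv(\theta u)&=0,
\end{aligned}
\qquad\text{in } Q_T:=(0,T)\times\R^3 .
\end{equation}
The unknowns are the velocity $u$, the pressure $\pi$ and the temperature
$\theta$, and $e_3=(0,0,1)$. The data are $(u_0,\theta_0)$, with $\dv u_0=0$.
Replacing $u$ by $\mu u(\mu^2t,\mu x)$ and $\theta$ by
$\mu^3\theta(\mu^2t,\mu x)$ maps solutions to solutions. It preserves the norms
of $u$ in $L^\infty_tL^3_x$ and in $L^5_{t,x}$, and that of $\theta$ in
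$L^2_tL^{3/2}_x$.

For $\theta=0$, uniqueness of mild solutions in $\C([0,T],L^3)$ is the theorem
of Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}. Other proofs were found
by Meyer \cite{Mey}, Monniaux \cite{Mon}, and Lions and Masmoudi \cite{LM}.
Brandolese and He \cite{BH} extended Meyer's method to \eqref{B}, for
temperatures with values in $L^{q,\infty}$, $q>3/2$. At the exponent $3/2$ the
flux $\theta u$ is merely integrable in space, and their estimates no longer
apply. Brandolese and Monniaux \cite{BM} reached this exponent, proving
uniqueness in a class that contains
\[
\C([0,T],L^3(\R^3))\times L^2(0,T;L^{3/2}(\R^3)).
\]
Their proof uses $L^p_tL^q_x$ maximal regularity, including its version with
mixed fractional derivatives. They invert one linear operator to place the
velocity in $L^4_tL^6_x$ for a short time, and a second one to place the
difference of two temperatures in $L^{4/3}_tL^2_x$. They then close an estimate
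in these spaces and restart the equation. The later papers \cite{FJ,Gau} treat
Sobolev data and bounded rough domains, respectively. We are not aware of
another proof of the theorem of \cite{BM}.

We keep from \cite{BM} the plan of first improving the integrability of the
velocity, but obtain the improvement directly. For a solution in their class we
show that, for some $h\in L^5(Q_T)$ and all $\lambda>0$,
\begin{equation}\label{level}
\bigl|\{|u|>\lambda\}\bigr|\le\bigl|\{3|h|>\lambda\}\bigr|
+\frac1{10\lambda^2}\iint_{\{|u|>\lambda\}}|u|^2\dd x\dd t .
\end{equation}
This needs only the $L^1$ and $L^3$ norms of the kernel in the Duhamel formula.
Integrating in $\lambda$ gives $u\in L^5(Q_T)$, on the whole time interval at
once. In $L^5_{t,x}\times L^2_tL^{3/2}_x$ the system is a contraction on short
intervals, and uniqueness follows. The proof relies on the inequalities of
H\"older, Young and Chebyshev, the one-dimensional Hardy--Littlewood--Sobolev
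inequality, and two standard properties of the Leray projector. It involves no
maximal regularity, no Sobolev, Besov or Lorentz space, and no auxiliary
solution.

The devices we combine are classical. Cutting the Duhamel integral at a time
that depends on the level $\lambda$ is Meyer's idea \cite{Mey}, also used in
\cite{BH}; it is close to Hedberg's treatment of Riesz potentials \cite{Hed}.
Cutting a function at height $\lambda$ comes from the proof of the
Marcinkiewicz theorem. Gaining integrability from an inequality such as
\eqref{level} is the mechanism of Gehring's lemma \cite{Geh}. The use of
space-time Lebesgue norms goes back to Fabes, Jones and Rivi\`ere \cite{FJR},
and to Cannon and DiBenedetto \cite{CD} for \eqref{B}. Our contribution is the
derivation of \eqref{level} and the resulting proof.

\section{Statement of the main results}

Function spaces are over $\R^3$ unless indicated, and we omit the number of
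components. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$,
$\|\cdot\|_{L^pL^q}$ for that of $L^p(0,T;L^q)$, and $\lesssim$ for inequality
up to an absolute constant.

For $0<T<\infty$ and $r\ge0$, let $X_{T,r}$ be the set of pairs $(u,\theta)$
such that $\theta\in L^2(0,T;L^{3/2})$ and
\begin{equation}\label{class}
u=u'+u'',\qquad u'\in\C([0,T],L^3),\qquad \|u''\|_{L^\infty L^3}\le r .
\end{equation}
Given $u_0,\theta_0\in\mathscr S'$ with $\dv u_0=0$, put
$a(t)=e^{t\Delta}u_0$ and $b(t)=e^{t\Delta}\theta_0$. A \emph{mild solution} of
\eqref{B} is a pair satisfying, for almost every $t$,
\begin{equation}\label{mild}
u=a+B(u,u)+L(\theta),\qquad \theta=b+C(u,\theta).
\end{equation}
Here, with $\P$ the Leray projector,
\begin{align*}
B(u,v)(t)&=-\int_0^te^{(t-s)\Delta}\P\nabla\cdot(u\otimes v)(s)\dd s,\\
C(u,\theta)(t)&=-\int_0^te^{(t-s)\Delta}\dv(\theta u)(s)\dd s,\\
L(\theta)(t)&=\int_0^te^{(t-s)\Delta}\P(\theta(s)e_3)\dd s .
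\end{align*}
These integrals make sense on $X_{T,r}$, where
$u\otimes u\in L^\infty(0,T;L^{3/2})$ and $\theta u\in L^2(0,T;L^1)$.

The main theorem of \cite{BM} is the following.

\begin{theorem}\label{th:uni}
There exists an absolute constant $r_0>0$ with this property. Let $T>0$,
$0\le r<r_0$ and $u_0,\theta_0\in\mathscr S'$, with $\dv u_0=0$. Then \eqref{B}
has at most one mild solution in $X_{T,r}$ with data $(u_0,\theta_0)$.
\end{theorem}

Our estimates also give the companion existence theorem of \cite{BM}.

\begin{theorem}\label{th:exi}
Let $u_0\in L^3$ be divergence free.
\begin{itemize}
\item[i)] For every $\theta_0\in B^{-1}_{3/2,2}$ there are $T>0$ and a mild
solution in $\C([0,T],L^3)\times L^2(0,T;L^{3/2})$.
\item[ii)] If $\theta_0\in\dot B^{-1}_{3/2,2}$ and
$\|u_0\|_3+\|\theta_0\|_{\dot B^{-1}_{3/2,2}}$ is below an absolute constant,
this solution extends to one in $\C_b([0,\infty),L^3)\times
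L^2(0,\infty;L^{3/2})$.
\end{itemize}
\end{theorem}

\section{Applications of the convolution inequalities}

The projector $\P$ is bounded on $L^{3/2}$, and $e^{t\Delta}\P\nabla\cdot$ is
the convolution with a kernel $K_t(x)=t^{-2}K_1(x/\sqrt t)$, where
$K_1\in L^1\cap L^\infty$ (see \cite[Chapter~11]{Lem}). We fix an absolute
constant $c$ such that
\begin{equation}\label{kernel}
\|K_t\|_1\le c\,t^{-1/2},\qquad \|K_t\|_3\le c\,t^{-3/2}.
\end{equation}
By Young's inequality, for $1\le p\le q\le\infty$,
\begin{equation}\label{young}
\|e^{t\Delta}f\|_q+\sqrt t\,\|\nabla e^{t\Delta}f\|_q
+\sqrt t\,\|e^{t\Delta}\P\nabla\cdot f\|_q
\lesssim t^{-\frac32(\frac1p-\frac1q)}\|f\|_p .
\end{equation}
We also use the Hardy--Littlewood--Sobolev inequality
\cite[Chapter~V]{Ste}: convolution with $|t|^{-\alpha}$ is bounded from
$L^p(\R)$ to $L^q(\R)$ when $1<p<q<\infty$ and
$\alpha=1-\frac1p+\frac1q$.

Set
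\[
E_T=L^5(Q_T)\times L^2(0,T;L^{3/2}),\qquad
\Phi(u,\theta)=\bigl(B(u,u)+L(\theta),\,C(u,\theta)\bigr).
\]

\begin{proposition}\label{prop:contr}
There is an absolute constant $\kappa>0$ such that, for $0<T\le\infty$,
\begin{equation}\label{three}
\begin{aligned}
\|B(u,v)\|_{L^5(Q_T)}&\le\kappa\|u\|_{L^5(Q_T)}\|v\|_{L^5(Q_T)},\\
\|C(u,\theta)\|_{L^2L^{3/2}}&\le\kappa\|u\|_{L^5(Q_T)}\|\theta\|_{L^2L^{3/2}},\\
\|L(\theta)\|_{L^5(Q_T)}&\le\kappa\|\theta\|_{L^2L^{3/2}}.
\end{aligned}
\end{equation}
Give $E_T$ the norm $\|u\|_{L^5(Q_T)}+2\kappa\|\theta\|_{L^2L^{3/2}}$ and let
$\rho=1/(4\kappa)$. If $z_1,z_2\in E_T$ have norm at most $\rho$, then
\begin{equation}\label{contr}
\|\Phi(z_1)-\Phi(z_2)\|_{E_T}\le\tfrac34\|z_1-z_2\|_{E_T}.
\end{equation}
\end{proposition}

\begin{proof}
H\"older's inequality and \eqref{young} give
\begin{align*}
\|B(u,v)(t)\|_5&\lesssim\int_0^t(t-s)^{-4/5}\|u(s)\|_5\|v(s)\|_5\dd s,\\
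\|C(u,\theta)(t)\|_{3/2}&\lesssim
\int_0^t(t-s)^{-4/5}\|u(s)\|_5\|\theta(s)\|_{3/2}\dd s,\\
\|L(\theta)(t)\|_5&\lesssim\int_0^t(t-s)^{-7/10}\|\theta(s)\|_{3/2}\dd s .
\end{align*}
The Hardy--Littlewood--Sobolev inequality, with $(p,q)=(\frac52,5)$,
$(\frac{10}7,2)$ and $(2,5)$ respectively, yields \eqref{three}.

For $z_i=(u_i,\theta_i)$, $u=u_1-u_2$ and $\theta=\theta_1-\theta_2$, we have
\[
\Phi(z_1)-\Phi(z_2)=
\bigl(B(u,u_1)+B(u_2,u)+L(\theta),\;C(u_1,\theta)+C(u,\theta_2)\bigr).
\]
With $U=\|u\|_{L^5(Q_T)}$ and $\Theta=\|\theta\|_{L^2L^{3/2}}$, the norm of this
pair is at most
\[
2\kappa\rho U+\kappa\Theta+2\kappa\bigl(\kappa\rho\Theta+\tfrac12\rho U\bigr)
=\tfrac34(U+2\kappa\Theta). \qedhere
\]
\end{proof}

The next estimate is well known (see \cite{Gig}). We include a direct proof.

\begin{proposition}\label{prop:heat}
If $u_0\in L^3$, then $\|a\|_{L^5(Q_\infty)}\le3\|u_0\|_3$.
\end{proposition}

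\begin{proof}
Assume $\|u_0\|_3=1$, so that $|a(t,x)|\le t^{-1/2}$. At a point where
$|a|>2\lambda$ we have $t<\lambda^{-2}$ and
$e^{t\Delta}(|u_0|\one_{\{|u_0|>\lambda\}})>\lambda$. The heat semigroup is a
contraction on $L^1$, so Chebyshev's inequality gives
\[
\bigl|\{|a|>2\lambda\}\bigr|\le\lambda^{-3}\int_{\{|u_0|>\lambda\}}|u_0|\dd x .
\]
Multiplying by $5\lambda^4$ and integrating over $\lambda>0$, we get
$\|a/2\|_{L^5(Q_\infty)}^5\le\frac52$.
\end{proof}

\section{The proof of the uniqueness}

With $c$ as in \eqref{kernel}, set
\[
\varepsilon=\frac1{60c},\qquad r_0=\frac\varepsilon4 .
\]
The first lemma is the main step. Note that $u$ is not assumed to be in
$L^5(Q_T)$.

\begin{lemma}\label{lem:level}
Let $u\in L^3(Q_T)$ and $h\in L^5(Q_T)$. Suppose that $u=h+B(v,v)$, where
$|v|\le|u|$ and $\|v\|_{L^\infty L^3}\le\varepsilon$. Then $u\in L^5(Q_T)$ and
$\|u\|_{L^5(Q_T)}\le4\|h\|_{L^5(Q_T)}$.
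\end{lemma}

\begin{proof}
Extend $v$ by zero to negative times. Almost everywhere in $Q_T$,
\[
|B(v,v)(t)|\le\int_0^\infty|K_s|*|v(t-s)|^2\dd s .
\]
Fix $\lambda>0$, let $\sigma=(\varepsilon/\lambda)^2$, and cut this integral
into three pieces, which we estimate using \eqref{kernel}.
\begin{itemize}
\item[(i)] By H\"older's inequality, the times $s>\sigma$ contribute at most
\[
\int_\sigma^\infty\|K_s\|_3\,\varepsilon^2\dd s
\le2c\varepsilon^2\sigma^{-1/2}=\frac\lambda{30}.
\]
\item[(ii)] For $s<\sigma$, the points where $|v|\le\lambda$ contribute at most
\[
\int_0^\sigma\|K_s\|_1\,\lambda^2\dd s\le2c\sigma^{1/2}\lambda^2
=\frac\lambda{30}.
\]
\item[(iii)] What remains is
$R_\lambda(t)=\int_0^\sigma|K_s|*\bigl(|v|^2\one_{\{|v|>\lambda\}}\bigr)(t-s)\dd s$.
By Tonelli's theorem and $|v|\le|u|$,
\[
\iint_{Q_T}R_\lambda\le2c\sigma^{1/2}\iint_{\{|v|>\lambda\}}|v|^2
\le\frac1{30\lambda}\iint_{\{|u|>\lambda\}}|u|^2 .
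\]
\end{itemize}
Thus $|u|\le|h|+\lambda/15+R_\lambda$. Where $|u|>\lambda$, one of $|h|$ and
$R_\lambda$ must therefore exceed $\lambda/3$. Chebyshev's inequality for
$R_\lambda$ now gives \eqref{level}.

We integrate \eqref{level} against a truncation of $\lambda^4$, so as to work
with finite quantities. For $N>0$, let
\[
J_N=\iint_{Q_T}|u|^3\min(|u|,N)^2\le N^2\|u\|_{L^3(Q_T)}^3<\infty .
\]
For $0<\lambda\le y$ we have
$\frac\lambda y\min(y,N)\le\min(\lambda,N)\le\min(y,N)$, whence
\[
\int_0^y\lambda^2\min(\lambda,N)^2\dd\lambda\ge\tfrac15\,y^3\min(y,N)^2,
\qquad
\int_0^y\min(\lambda,N)^2\dd\lambda\le y\min(y,N)^2 .
\]
Multiply \eqref{level} by $\lambda^2\min(\lambda,N)^2$, which is at most
$\lambda^4$, and integrate over $\lambda>0$. Tonelli's theorem and these two
bounds, with $y=|u(t,x)|$, give
\[
\tfrac15J_N\le\tfrac15\|3h\|_{L^5(Q_T)}^5+\tfrac1{10}J_N .
\]
Hence $J_N\le2\cdot3^5\|h\|_{L^5(Q_T)}^5$. We conclude by monotone convergence
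as $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:L5}
Let $(u,\theta)\in X_{T,r}$ be a mild solution, with $0\le r<r_0$. Then
$u_0\in L^3$ and $u\in L^5(Q_T)$.
\end{lemma}

\begin{proof}
By \eqref{young} with $p=q=3/2$,
\[
\|B(u,u)(t)+L(\theta)(t)\|_{3/2}\lesssim
\sqrt t\,\bigl(\|u\|_{L^\infty L^3}^2+\|\theta\|_{L^2L^{3/2}}\bigr).
\]
Choose times $t_n\to0$ at which \eqref{mild} holds and
$\|u(t_n)\|_3\le\|u\|_{L^\infty L^3}$. Then $u(t_n)\to u_0$ in $\mathscr S'$,
so $u_0\in L^3$ by duality.

Write $u=u'+u''$ as in \eqref{class}. Since $u'([0,T])$ is compact in $L^3$,
for small $\delta>0$ the function $g=e^{\delta\Delta}u'$ satisfies
$\|u-g\|_{L^\infty L^3}\le2r_0$. It is bounded on $Q_T$, say by $M$. Let
\[
v=u\,\one_{\{|u|>2M\}},\qquad w=u-v .
\]
Then $|v|\le2|u-g|$, so $\|v\|_{L^\infty L^3}\le4r_0=\varepsilon$. Moreover
$w\in L^3(Q_T)\cap L^\infty(Q_T)\subset L^5(Q_T)$. At each point one of $v$ and
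$w$ vanishes, so $u\otimes u=v\otimes v+w\otimes w$. The first equation in
\eqref{mild} therefore reads
\[
u=h+B(v,v),\qquad h=a+L(\theta)+B(w,w).
\]
By Propositions \ref{prop:contr} and \ref{prop:heat}, $h\in L^5(Q_T)$. As
$u\in L^\infty(0,T;L^3)\subset L^3(Q_T)$, Lemma \ref{lem:level} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uni}]
Let $z_1,z_2\in X_{T,r}$ be mild solutions with the same data, so that
$z_1-z_2=\Phi(z_1)-\Phi(z_2)$. By Lemma \ref{lem:L5}, both belong to $E_T$. The
time exponents in $E_T$ are finite, so there is a partition
$0=t_0<\dots<t_n=T$ such that all the pieces
$z_i^k=\one_{(t_k,t_{k+1})}z_i$ have norm at most $\rho$.

Suppose that $z_1=z_2$ on $(0,t_k)$, which is an empty condition for $k=0$. The
times $s<t_k$ then cancel in the integrals defining $\Phi(z_1)-\Phi(z_2)$, and
\[
z_1^k-z_2^k=\Phi(z_1^k)-\Phi(z_2^k)\qquad\text{on }(0,t_{k+1}).
\]
Applying \eqref{contr} in $E_{t_{k+1}}$, we obtain $z_1^k=z_2^k$. By induction,
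$z_1=z_2$ on $(0,T)$.
\end{proof}

\begin{remark}
The decomposition \eqref{class} served only to find $M$ with
$\|u\one_{\{|u|>2M\}}\|_{L^\infty L^3}\le\varepsilon$. Uniqueness therefore
holds among all mild solutions in $L^\infty(0,T;L^3)\times L^2(0,T;L^{3/2})$
for which such an $M$ exists. The argument does not decide whether this
condition can be dropped, a question raised in \cite{BM}.
\end{remark}

\section{Existence}

Proposition \ref{prop:contr} provides a solution in $E_T$. Its continuity in
$L^3$ will come from the following statement, where $[0,T]$ means $[0,\infty)$
if $T=\infty$.

\begin{proposition}\label{prop:cont}
If $0<T\le\infty$ and $(u,\theta)\in E_T$, then $B(u,u)$ and $L(\theta)$ belong
to $\C_b([0,T],L^3)$.
\end{proposition}

\begin{proof}
An interpolation argument of Weissler \cite{Wei} and Giga \cite{Gig} gives
\begin{equation}\label{dual}
\|e^{t\Delta}\psi\|_{L^2(0,\infty;L^3)}
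+\|\nabla e^{t\Delta}\psi\|_{L^{5/3}(Q_\infty)}\lesssim\|\psi\|_{3/2}.
\end{equation}
Indeed, let $(j,q)=(0,3)$ or $(1,\frac53)$. By \eqref{young}, for all $p$ near
$\frac32$ the sublinear map sending $\psi$ to the function
$t\mapsto\|\nabla^je^{t\Delta}\psi\|_q$ is of weak type $(p,m)$, where
$\frac1m=\frac j2+\frac32(\frac1p-\frac1q)$. At $p=\frac32$ we find $m=2$ or
$m=\frac53$, so $m>p$ in both cases. The Marcinkiewicz theorem
\cite[Appendix~B]{Ste} gives the strong type at this point, which is
\eqref{dual}.

Now test against a Schwartz vector field $\varphi$, and use H\"older's
inequality and \eqref{dual} with $\psi=\P\varphi$. For every $t$ we obtain
\[
\Bigl\|\int_0^te^{(t-s)\Delta}\P\nabla\cdot F(s)\dd s\Bigr\|_3
\lesssim\|F\|_{L^{5/2}(Q_T)},\qquad
\|L(\theta)(t)\|_3\lesssim\|\theta\|_{L^2L^{3/2}} .
\]
Both integrals are continuous in $t$ with values in $L^3$ when
$F,\theta\in\C_c^\infty(Q_T)$. By density and these uniform bounds, they remain
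so for all $F\in L^{5/2}(Q_T)$ and $\theta\in L^2(0,T;L^{3/2})$. It remains to
take $F=u\otimes u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exi}]
We use the heat characterisation of Besov spaces
(\cite[Theorem~5.3]{Lem}, \cite[Theorem~2.34]{BCD}). If
$\theta_0\in B^{-1}_{3/2,2}$, then $b\in L^2(0,1;L^{3/2})$. If
$\theta_0\in\dot B^{-1}_{3/2,2}$, then
$\|b\|_{L^2(0,\infty;L^{3/2})}\lesssim\|\theta_0\|_{\dot B^{-1}_{3/2,2}}$.
Together with Proposition \ref{prop:heat}, this shows that
$\|(a,b)\|_{E_T}\le\rho/4$ for small $T$ in case i), and for $T=\infty$ in
case ii).

Since $\Phi(0)=0$, estimate \eqref{contr} shows that $z\mapsto(a,b)+\Phi(z)$ is
a contraction of the closed ball of radius $\rho$ in $E_T$ into itself. Its
fixed point $(u,\theta)$ solves \eqref{mild}, and $u\in\C_b([0,T],L^3)$ by
Proposition \ref{prop:cont}. In case ii), Theorem \ref{th:uni} shows that the
global solution extends the local one.
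\end{proof}

\begin{remark}
By Lemma \ref{lem:L5} and Proposition \ref{prop:cont}, every mild solution in
$X_{T,r}$ with $r<r_0$ has in fact $u\in\C([0,T],L^3)$. By \eqref{three}, it
also satisfies $b=\theta-C(u,\theta)\in L^2(0,T;L^{3/2})$. The converse half of
the heat characterisation then gives $\theta_0\in B^{-1}_{3/2,2}$. So, as
observed in \cite{BM}, the assumptions on the data in Theorem~\ref{th:exi}\,i)
are necessary.
\end{remark}

\end{document}
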